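\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\bo}{\mathbf}
\newcommand{\tr}{\mathsf T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The Lyapunov Spectrum in the Mean-Field Limit]{Globally Coupled Expanding Maps: The Lyapunov Spectrum in the Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting Lyapunov spectrum of $N$ globally coupled expanding circle maps of degree $d$. The interaction has finite rank and is non-resonant, but need not be small. We assume uniform expansion, propagation of chaos in the stationary state, and that the mean-field map $G$ is not smoothly conjugate to a linear one. All but $O(\log N)$ exponents are close to the Lyapunov exponent of $G$. The others form two bands, which we compute: for $k\sim s\log N$, the $k$-th largest and the $k$-th smallest exponent converge to R\'enyi entropies of $G$ of explicit orders. If the mean-field equilibrium is linearly stable, the largest exponent converges to the topological entropy $\log d$. This limit depends neither on the local map nor on the coupling strength, and it is strictly larger than the mean-field prediction. For a fixed nonlinear local map and a generic interaction of any given rank, all assumptions hold at every sufficiently small nonzero coupling. The results prove, for this deterministic class, the picture of extensive and subextensive chaos proposed by Takeuchi, Chat\'e, Ginelli, Politi and Torcini.
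\end{abstract}
\maketitle

\section{Introduction}

In a system of globally coupled maps, $N$ units evolve under a local map and feel an average of the states of the whole population \cite{Kan,Tan}. For uniformly expanding units the statistical behaviour at large $N$ is described by a self-consistent transfer operator (STO) \cite{Kel,BKZ,Gal,CGT}. Ekstroem, Tanzi and Tenaglia \cite{ETT} proved that, for strong expansion and weak coupling, this description is accurate in total variation for all times; see also \cite{Che}. In the stationary state, any fixed number of identical units then behave like independent copies of a single circle map $G$, the mean-field map.

This paper asks how chaotic the coupled system is. A product of $N$ copies of $G$ has $N$ equal Lyapunov exponents, with a common value $\chi$. We show that this is the right answer for most exponents of the coupled system and the wrong one for the leading exponents, and we compute both.

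The problem has been studied in the physics literature. Takeuchi, Chat\'e, Ginelli, Politi and Torcini \cite{TCGPT} simulated coupled interval maps and a model with independent random multipliers. They proposed that the spectrum becomes flat at $\chi$, except for a band of order $\log N$ exponents at each end, and that the exponents in the upper band have a common limit larger than $\chi$. A diffusion approximation gave $\chi+D/2$ for this limit, where $D$ is the variance of the logarithmic multipliers. They listed a theoretical explanation of the size $\log N$ as an open task. Velasco, L\'opez and Paz\'o \cite{VLP} disputed part of that analysis. For independent positive multipliers they found, under a stationarity hypothesis, that the largest exponent tends to the logarithm of the mean multiplier, which is $\log2$ for skewed Bernoulli maps. Their argument uses positivity of the tangent matrices. Positivity is not available on the circle, where the derivative of a periodic interaction changes sign.

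Rigorous work addresses neighbouring questions: exponents of fixed finite networks \cite{KY}, and products of large independent positive matrices \cite{CMR}. Ahmad and Tanzi \cite{AT} introduced exponents of macroscopic observables, for which $N\to\infty$ is taken before $t\to\infty$, and related them to the linearised STO. The Lyapunov spectrum requires the opposite order. We know of no previous theorem identifying its edges for a deterministic mean-field system of this kind.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the exponents with respect to the absolutely continuous invariant measure, let $d$ be the degree of the local map, and let $r$ be the rank of the interaction. Write $P(q)$ for the pressure of $-q\log G'$ and $H_q=P(q)/(1-q)$ for the R\'enyi entropies, so that $H_0=\log d$ and $H_1=\chi$. Under the assumptions of Section~\ref{Sec:Results} we prove
\[
\lambda_1\longrightarrow\log d>\chi,
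\qquad
\frac{\#\{i:\lambda_i>H_q\}}{\log N}\longrightarrow\frac{r}{(q-1)P'(q)-P(q)}\quad(0<q<1).
\]
The same formula counts the exponents below $H_q$ for $1<q<2$. Letting $q\downarrow0$ exhibits a plateau of order $\log N$ exponents at height $\log d$. The value $\chi+D/2$ is the second-order Taylor approximation of $P(0)=\log d$ about $q=1$, with $D=P''(1)$.

The mechanism is as follows. Among $N$ units, a few follow for $c\log N$ steps an orbit segment of probability about $1/N$, along which the expansion is atypically large. The mean field can pass a perturbation to such a unit at the price of a factor $1/N$. By repeating this, a perturbation grows at a rate equal to the expansion rate of the segment minus its large-deviation cost. That difference is an entropy, and its maximum is $\log d$. At most $r$ independent perturbations can be passed on per step. Hence $k$ of them must use segments of length at least $k/r$, and this produces the profile of the bands.

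Two difficulties have to be overcome. First, the relevant events have probability about $1/N$ and last for a time of order $\log N$, so they are beyond the resolution of total variation estimates. We prove a multiplicative estimate for the itinerary of one unit, conditioned on all the others. Second, the contributions of different units have both signs and may cancel. We control this by following volumes in a moving norm adapted to the exceptional units. The upper bounds combine Pesin's Lyapunov norms with fractional moments, as used for directed polymers. The lower bound uses net arguments of the kind familiar from random matrix theory.

Our results concern identical units and interactions of finite rank. They give no rate of convergence, and they do not identify the limit of $\lambda_{N+1-k}$ for fixed $k$.

Section~\ref{Sec:Setup} introduces the systems and Section~\ref{Sec:Results} contains the statements. Section~\ref{Sec:Main} reduces the main theorem to an upper and a lower bound, proved in Sections~\ref{Sec:Upper} and~\ref{Sec:Lower}. The appendices contain the conditional estimate and the verification of the assumptions.

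\subsection{Notation}
We write $\T=\R/\Z$, use tildes for lifts, and put $m(\varphi)=\int\varphi\,dm$. For vectors, $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the Euclidean, $\ell^1$ and supremum norms. For sets, $|\cdot|$ is cardinality or volume in the appropriate dimension. Constants $C$ may change from line to line and never depend on $N$. Throughout, $N$ is large and $o(1)$ refers to $N\to\infty$.

\section{Setup}\label{Sec:Setup}

Let $f:\T\to\T$ have degree $d\ge2$, let $u,v:\T\to\R^r$, and put $h(x,y)=u(x)\cdot v(y)$. Every trigonometric polynomial $h$ has this form. We study the map $F:\T^N\to\T^N$ given by
\begin{equation}\label{Eq:F}
F_i(x)=f(x_i)+\frac1N\sum_{j\ne i}h(x_i,x_j)\mod 1 .
\end{equation}
Equivalently, $F_i(x)=G_{\theta(x)}(x_i)$, where
\[
\theta(x)=\frac1N\sum_{j=1}^Nv(x_j),\qquad G_\theta=f_N+\theta\cdot u,\qquad f_N=f-\frac{u\cdot v}N .
\]
We only use that $\|f_N-f\|_{C^2}=O(1/N)$, so the term $j=i$ could also be included in \eqref{Eq:F}.

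\subsection{Regularity and expansion}
\begin{assumption}\label{Ass:Exp}
The functions $f,u,v$ are $C^2$, and there is $\kappa>1$ such that $f'(x)+\partial_1h(x,y)-|\partial_2h(x,y)|>\kappa$ for all $x,y\in\T$.
\end{assumption}

Put $a_i=G_{\theta(x)}'(x_i)$ and $D=\operatorname{diag}(a_i)$, and let $U,V$ be the $N\times r$ matrices with rows $u(x_i)$ and $v'(x_i)$. Then $a_i>\kappa$ and, by diagonal dominance,
\begin{equation}\label{Eq:DF}
DF=D+N^{-1}UV^\tr,\qquad \|DF^{-1}\|_{\infty\to\infty}\le\kappa^{-1}.
\end{equation}
In particular,
\begin{equation}\label{Eq:Small}
(I+N^{-1}V^\tr D^{-1}U)^{-1}=I-N^{-1}V^\tr DF^{-1}U\quad\text{is bounded uniformly in $N$.}
\end{equation}
The map $F$ is expanding, so it has a unique absolutely continuous invariant probability $\mu_N$, which is mixing \cite{KS}. We denote its Lyapunov exponents by $\lambda_1^{(N)}\ge\dots\ge\lambda_N^{(N)}$. They are the exponents of Lebesgue-almost every point.

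\subsection{The mean-field map and its entropies}
The STO acts on probabilities on $\T$ by $\mc Fm=(f+m(v)\cdot u)_*m$. The next assumption is propagation of chaos in the stationary state.

\begin{assumption}\label{Ass:Chaos}
Under $\mu_N$, the empirical measure $N^{-1}\sum_i\delta_{x_i}$ converges weakly, in probability, to an absolutely continuous probability $\nu$.
\end{assumption}

By invariance of $\mu_N$, we have $\mc F\nu=\nu$. Put $\theta_*=\nu(v)$ and call $G=f+\theta_*\cdot u$ the \emph{mean-field map}. It is expanding and $\nu$ is its absolutely continuous invariant measure, so the density $\rho$ of $\nu$ is Lipschitz.

Let $\mc A=\{0,\dots,d-1\}$. Given $y_0\in\R$ and a word $w\in\mc A^n$, define the backward branch
\begin{equation}\label{Eq:Branch}
y_t=\widetilde G^{-1}(y_{t-1}+w_t),\qquad 1\le t\le n .
\end{equation}
Let $x_*$ be the fixed point of $\widetilde G$, and let $I_w$ be the image of $[x_*,x_*+1)$ under $y_0\mapsto y_n$. These intervals partition $[x_*,x_*+1)$. Set
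\[
P(q)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\mc A^n}|I_w|^q,\qquad \chi_q=-P'(q),
\]
\[
H_q=\frac{P(q)}{1-q},\qquad J(q)=(1-q)\chi_q-P(q),
\]
with $H_1=\chi_1=\chi:=\nu(\log G')$. We use the following standard facts \cite{Bow,Rue}. The function $P$ is convex and analytic, with $P(0)=\log d$ and $P(1)=0$. The equilibrium state $\nu_q$ of $-q\log G'$ is ergodic and has Lyapunov exponent $\chi_q$. It satisfies, uniformly in $n$,
\begin{equation}\label{Eq:Gibbsq}
C^{-1}\le\frac{\nu_q(I_w)}{|I_w|^qe^{-nP(q)}}\le C\qquad(w\in\mc A^n).
\end{equation}

\subsection{Non-degeneracy}
Along the branch \eqref{Eq:Branch} define vectors in $\R^r$ by
\[
\bo u_t(y_0,w)=G'(y_1)\cdots G'(y_{t-1})\,u(y_t),\qquad
\bo v_t(y_0,w)=\frac{v'(y_t)}{G'(y_1)\cdots G'(y_t)} .
\]

\begin{assumption}\label{Ass:ND}
(a) \emph{Nonlinearity.} Some periodic orbit of $G$ has Lyapunov exponent different from $\log d$.

(b) \emph{Non-resonance.} There is $\ell_0\ge1$ such that, for all $y_0$ and all $z_1,\dots,z_{\ell_0}\in\R^r$ with $z_{\ell_0}\ne0$, neither $\sum_tz_t\cdot\bo u_t(y_0,w)$ nor $\sum_tz_t\cdot\bo v_t(y_0,w)$ is constant in $w\in\mc A^{\ell_0}$.
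\end{assumption}

Condition (a) says that $G$ is not $C^1$-conjugate to $x\mapsto dx$. It gives $P''>0$. Hence $H_q$ is strictly decreasing, while $J$ decreases strictly on $[0,1]$ to $J(1)=0$ and increases strictly on $[1,2]$. Condition (b) says that none of the $r$ components of the mean field is redundant. It is easy to check.

\begin{lemma}\label{Lem:NR}
Given \emph{(a)}, condition \emph{(b)} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $r=1$, $u\not\equiv0$ and $v$ is not constant;
\item[(ii)] for every $z\ne0$, neither $z\cdot u$ nor $z\cdot v$ has the form $\varphi\circ G$.
\end{enumerate}
The condition in \emph{(ii)} is open in $(G,u,v)$ and, for each $G$, dense in $(u,v)$.
\end{lemma}
This is proved in Appendix~\ref{App:Ass}.

\section{Results}\label{Sec:Results}

For $s\in[0,\infty]$ define $\underline q(s)\le1\le\overline q(s)$ by
\[
[\underline q(s),\overline q(s)]=\{q\in[0,2]:\ J(q)\le r/s\}.
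\]
This interval shrinks continuously from $[0,2]$ to $\{1\}$ as $s$ increases.

\begin{theorem}[The limiting spectrum]\label{Thm:Main}
Suppose that Assumptions~\ref{Ass:Exp}--\ref{Ass:ND} hold. Let $k_N\le N/2$ satisfy $k_N\to\infty$ and $k_N/\log N\to s\in[0,\infty]$. Then
\[
\lim_{N\to\infty}\lambda^{(N)}_{k_N}=H_{\underline q(s)},\qquad
\lim_{N\to\infty}\lambda^{(N)}_{N+1-k_N}=H_{\overline q(s)} .
\]
\end{theorem}

The case $s=\infty$ is the flat part of the spectrum. For $s\le r/(\chi_0-\log d)$ the first limit is $\log d$; here $\chi_0$ is the exponent of the measure of maximal entropy. For $s\le r/J(2)$ the second limit is $H_2$.

To treat bounded $k$ we must take collective instabilities into account. Define the $r\times r$ matrices
\begin{equation}\label{Eq:Xi}
\Xi_n=\int\frac{u}{G'}\,\bigl((v\circ G^n)'\bigr)^\tr d\nu
=-\int\Bigl(\frac{u\rho}{G'}\Bigr)'(v\circ G^n)^\tr\,dx,\qquad n\ge1 .
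\end{equation}
They are bounded, and the linearisation of the STO at $\nu$ moves the mean field according to $\delta\theta_t=\sum_{n\ge1}\Xi_n^\tr\delta\theta_{t-n}$. Linear stability of $\nu$ excludes solutions $z^{-t}\delta\theta_0$ with $|z|<1$. We need only the weaker condition
\begin{equation}\label{Eq:Stab}
\det\Bigl(I-\sum_{n\ge1}\Xi_nz^n\Bigr)\ne0\qquad\text{for all $z\in\mathbb C$ with $|z|<1/d$}.
\end{equation}

\begin{theorem}[The largest exponent]\label{Thm:Top}
Suppose that Assumptions~\ref{Ass:Exp}--\ref{Ass:ND} and \eqref{Eq:Stab} hold. Then, for every fixed $k\ge1$,
\[
\lim_{N\to\infty}\lambda_k^{(N)}=\log d>\chi .
\]
\end{theorem}

\begin{corollary}[Size of the bands]\label{Cor:Count}
Under Assumptions~\ref{Ass:Exp}--\ref{Ass:ND}, the number of exponents above $H_q$ for $0<q<1$, or below $H_q$ for $1<q<2$, is $(r/J(q)+o(1))\log N$. For every $\eta>0$, the number of exponents outside $[H_2-\eta,H_0+\eta]$ is bounded in $N$.
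\end{corollary}

At weak coupling the assumptions on the stationary state hold automatically.

\begin{corollary}[Weak coupling]\label{Cor:Weak}
Let $f,u,v$ be $C^3$ with $f'>1$. Suppose that Assumption~\ref{Ass:ND}(a) and one of the conditions of Lemma~\ref{Lem:NR} hold with $f$ in place of $G$. Then there is $\varepsilon_0>0$ such that, for $0<|\varepsilon|<\varepsilon_0$, the system with interaction $\varepsilon\,u(x)\cdot v(y)$ satisfies all the hypotheses of Theorems~\ref{Thm:Main} and~\ref{Thm:Top}.
\end{corollary}

At $\varepsilon=0$ all exponents equal that of $f$, which is less than $\log d$. Thus $\lim_N\lambda_1^{(N)}$ jumps as soon as the coupling is switched on.

\begin{example}[Sine coupling]
Let $0<|a|<1$ and
\[
F_i(x)=2x_i+\frac a{2\pi}\sin(2\pi x_i)+\frac\varepsilon N\sum_j\sin\bigl(2\pi(x_j-x_i)\bigr)\mod 1 .
\]
The fixed point of $f$ has multiplier $2+a\ne2$. Here $r=2$. A nonzero combination of $\sin2\pi x$ and $\cos2\pi x$ has a single maximum, so it is not of the form $\varphi\circ f$. Hence $\lambda_1^{(N)}\to\log2$ for every sufficiently small $\varepsilon\neq0$.
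\end{example}

\section{Proof of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Count}}\label{Sec:Main}

By \eqref{Eq:DF}, $\widetilde F^{-1}$ is a contraction of $(\R^N,|\cdot|_\infty)$. So for every bounded $\omega:\Z\to\R^N$ there is a unique bounded solution of
\begin{equation}\label{Eq:Code}
\widetilde F(X(t))=X(t-1)+\omega(t),
\end{equation}
and $X(t)$ depends only on $\omega(s)$, $s\le t$. For $\omega\in(\mc A^N)^\Z$ we have $F(X(t))=X(t-1)$ modulo one. Thus \emph{increasing $t$ runs backwards along orbits}.

This is the usual Markov coding of $F$. The measure $\mu_N$ is the law of $X(0)$ modulo one under the Gibbs measure $\PP$ of the H\"older potential $-g(X(0))$, where $g=\log\det DF$ \cite{Bow,Rue}. The measure $\PP$ is stationary and mixing. If $\omega,\omega'$ agree outside a finite set of positions, then the ratio of their conditional probabilities, given the symbols outside this set, is
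\begin{equation}\label{Eq:DLR}
\exp\sum_t\bigl[g(X'(t))-g(X(t))\bigr].
\end{equation}

Write $a_j(t),D_t,U_t,V_t$ for the quantities in \eqref{Eq:DF} evaluated at $X(t)$, and put $\omega_j[1,n]=(\omega_j(1),\dots,\omega_j(n))$. The following estimate is proved in Appendix~\ref{App:Gibbs}.

\begin{proposition}[Conditional law of one unit]\label{Prop:Gibbs}
There are a constant $C_1$ and functions $\Delta_t(\omega)=\Delta_0(\omega(\cdot+t))$, with $0\le\Delta_t\le C_1$ and $\E\Delta_0=o(1)$, such that the following holds. Put $\mc E_n=C_1+\sum_{t=1}^n\Delta_t$. For all $\omega$, $j$, $n$ and $w\in\mc A^n$,
\begin{gather}
\Bigl|\sum_{t=1}^n\log a_j(t)+\log|I_{\omega_j[1,n]}|\Bigr|\le\mc E_n(\omega),\label{Eq:GA}\\
e^{-\mc E_n(\omega)}|I_w|\le\PP\bigl(\omega_j[1,n]=w\bigm|\text{all other symbols}\bigr)(\omega)\le e^{\mc E_n(\omega)}|I_w| .\label{Eq:GB}
\end{gather}
\end{proposition}

We treat both ends of the spectrum together, using a sign $\sigma\in\{+1,-1\}$. Put
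\[
A_t^+=DF(X(t))^\tr,\qquad A_t^-=DF(X(t))^{-1},\qquad
\lambda_i^+=\lambda_i^{(N)},\qquad\lambda_i^-=-\lambda^{(N)}_{N+1-i}.
\]
The product $A_n^\sigma\cdots A_1^\sigma$ is the transpose or the inverse of $DF^n(X(n))$. Therefore
\begin{equation}\label{Eq:Lambda}
\Lambda_k^\sigma:=\lambda_1^\sigma+\dots+\lambda_k^\sigma=\lim_{n\to\infty}\frac1n\log\bigl\|\wedge^k(A_n^\sigma\cdots A_1^\sigma)\bigr\|
\end{equation}
almost surely and in expectation. By \eqref{Eq:DF} and \eqref{Eq:Small}, $A_t^\sigma-D_t^\sigma$ has rank at most $r$ and entries $O(1/N)$. In particular, $A^\sigma_t$ and its inverse are bounded on $\ell^1$ and $\ell^\infty$, and $|\lambda_i^\sigma|\le C$.

\begin{proposition}[Upper bound]\label{Prop:Upper}
Let $0<\beta\le1$ and $\lambda>\sigma H_{1-\sigma\beta}$. Then, uniformly in $k$,
\[
\Lambda_k^\sigma\le k(\lambda+o(1))+r(\beta^{-1}-1)\log N+r\log(Ck).
\]
\end{proposition}

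\begin{proposition}[Lower bound]\label{Prop:Lower}
Let $q\in[0,2]$ and $c>0$ satisfy $cJ(q)\le1$. Then
\[
\liminf_{N\to\infty}\frac{\Lambda^\sigma_{\lfloor rc\log N\rfloor}}{r\log N}\ge c\,\sigma\chi_q-1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Fix $\sigma$ and put
\[
\Psi_N(c)=\frac{\Lambda^\sigma_{\lfloor rc\log N\rfloor}}{r\log N},\qquad
\Psi(c)=\inf_{0<\beta\le1}\bigl(c\,\sigma H_{1-\sigma\beta}+\beta^{-1}-1\bigr).
\]
Proposition~\ref{Prop:Upper} gives $\limsup\Psi_N\le\Psi$. Let $q(c)$ be $\underline q(rc)$ if $\sigma=+1$ and $\overline q(rc)$ if $\sigma=-1$, and let $c_*=1/J(1-\sigma)$.

If $c\ge c_*$, then $q=q(c)$ satisfies $cJ(q)=1$. With $\beta=\sigma(1-q)$ we get
\[
c\,\sigma H_q+\beta^{-1}-1=c\,\frac{P(q)+J(q)}{\beta}-1=c\,\sigma\chi_q-1 .
\]
So $\Psi_N(c)\to\Psi(c)$ by Proposition~\ref{Prop:Lower}. If $c<c_*$, we use that $\Lambda_k^\sigma/k$ is non-increasing in $k$. This gives
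\[
\liminf\Psi_N(c)\ge(c/c_*)\Psi(c_*)=c\,\sigma H_{1-\sigma},
\]
which is the upper bound for $\beta=1$.

Thus $\Psi_N\to\Psi$ on $(0,\infty)$, and the infimum is attained at $1-\sigma\beta=q(c)$. Hence $\sigma H_{q(c)}$ is a supergradient of the concave function $\Psi$ at $c$. It is continuous in $c$, so it equals $\Psi'(c)$. Suppose that $0<s<\infty$ and put $c=s/r$. For $0<\eta<c$, monotonicity of the exponents gives
\[
\frac{\Psi_N(c+\eta)-\Psi_N(c)}\eta-o(1)\le\lambda^\sigma_{k_N}\le\frac{\Psi_N(c)-\Psi_N(c-\eta)}\eta+o(1).
\]
Letting $N\to\infty$ and then $\eta\to0$ proves the theorem for such $s$.

If $s=\infty$, then $\lambda^\sigma_{k_N}$ eventually lies between $\lambda^\sigma_{N+1-k}$ and $\lambda^\sigma_k$ for $k=\lfloor s'\log N\rfloor$, and we let $s'\to\infty$. If $s=0$, comparison with a small $s'>0$ gives $\liminf\lambda^\sigma_{k_N}\ge\sigma H_{1-\sigma}$. The reverse inequality follows from Proposition~\ref{Prop:Upper} with $\beta=1$, which gives
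\begin{equation}\label{Eq:Outliers}
\lambda_k^\sigma\le\lambda+o(1)+\frac{r\log(Ck)}k\qquad\text{for every }\lambda>\sigma H_{1-\sigma}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Count}]
Apply Theorem~\ref{Thm:Main} with $s$ slightly smaller and slightly larger than $r/J(q)$. For the last assertion, use \eqref{Eq:Outliers} with a large fixed $k$.
\end{proof}

\section{Upper bounds and proof of Theorem~\ref{Thm:Top}}\label{Sec:Upper}

We measure the growth of $k$-volumes through unit balls. The following lemma shows that a fixed number of exceptional directions costs only a polynomial factor in $k$.

\begin{lemma}\label{Lem:Vol}
Let $K,K'$ be origin-symmetric convex bodies in a $k$-dimensional space $E$. Let $\psi$ be a linear map on $E$ of rank $s$, with kernel $E'$. Then
\[
\frac{|K'|}{|K|}\le k^s\,\frac{|K'\cap E'|}{|K\cap E'|}\,\frac{|\psi K'|}{|\psi K|}.
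\]
In particular, if $K'\subset LK$ with $L\ge1$, and $E'$ is any subspace of codimension at most $s$, then $|K'|/|K|\le(kL)^s|K'\cap E'|/|K\cap E'|$.
\end{lemma}

\begin{proof}
We may take $\psi$ to be the orthogonal projection along $E'$. By Brunn's theorem the central section is the largest of the sections parallel to $E'$, so $|K'|\le|K'\cap E'|\,|\psi K'|$. The Rogers--Shephard inequality \cite{RS} states that $|K\cap E'|\,|\psi K|\le\binom ks|K|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Upper}]
Let $q=1-\sigma\beta$, so that $\beta\lambda>P(q)$. Define
\[
c_t=e^{\lambda+(1+1/\beta)\Delta_t},\qquad
W_j(t)=\sum_{n\ge0}\prod_{s=t+1}^{t+n}\frac{a_j(s)^\sigma}{c_s}\ge1,\qquad
\overline W(t)=\frac1N\sum_jW_j(t).
\]
We apply \eqref{Eq:GA}, then \eqref{Eq:GB} at the configuration carrying the word $w$, and then \eqref{Eq:Gibbsq}:
\[
\E\prod_{s=1}^n\Bigl(\frac{a_j(s)^\sigma}{c_s}\Bigr)^\beta
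\le Ce^{-n\beta\lambda}\,\E\bigl[|I_{\omega_j[1,n]}|^{-\sigma\beta}e^{-\mc E_n}\bigr]
\le Ce^{-n\beta\lambda}\sum_w|I_w|^q\le Ce^{n(P(q)-\beta\lambda)} .
\]
Since $x\mapsto x^\beta$ is subadditive, $\E W_j(t)^\beta\le C$ and
\begin{equation}\label{Eq:Moment}
\E\,\overline W(t)^\beta\le CN^{1-\beta}.
\end{equation}

Put $\|\xi\|_t=\sum_jW_j(t)|\xi_j|\ge|\xi|_1$. We have $a_j(t)^\sigma W_j(t)\le c_tW_j(t-1)$, and the entries of $A_t^\sigma-D_t^\sigma$ are $O(1/N)$. Hence
\begin{equation}\label{Eq:Weighted}
\|D_t^\sigma\xi\|_t\le c_t\|\xi\|_{t-1},\qquad
\|(A_t^\sigma-D_t^\sigma)\xi\|_t\le C\,\overline W(t)\|\xi\|_{t-1}.
\end{equation}
Fix a $k$-plane $E\subset\R^N$ and let $K_t=\{\xi\in E:\|A_t^\sigma\cdots A_1^\sigma\xi\|_t\le1\}$. By \eqref{Eq:Weighted}, $K_{t-1}\subset C\overline W(t)c_tK_t$. Moreover, $K_{t-1}\cap E'\subset c_tK_t$ for a subspace $E'$ of codimension at most $r$. Lemma~\ref{Lem:Vol} gives
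\[
|K_{t-1}|/|K_t|\le c_t^k\bigl(Ck\overline W(t)\bigr)^r .
\]
The Jacobian of $A_t^\sigma\cdots A_1^\sigma$ on $E$ is at most $1/|K_t|$ times a factor independent of $t$. Applying the ergodic theorem to each coordinate $k$-plane, we obtain
\[
\Lambda_k^\sigma\le k\,\E\log c_0+r\log(Ck)+r\,\E\log\overline W(0).
\]
The claim follows from $\E\Delta_0=o(1)$, \eqref{Eq:Moment} and Jensen's inequality.
\end{proof}

For the remaining arguments we group time into blocks of a fixed length $\ell$. Put
\[
\bo D=D_\ell\cdots D_1,\qquad \bo U_t=D_{t-1}\cdots D_1U_t,\qquad \bo V_t=(D_t\cdots D_1)^{-1}V_t,
\]
and form the $N\times r\ell$ matrices $\bo U=(\bo U_1,\dots,\bo U_\ell)$ and $\bo V=(\bo V_1,\dots,\bo V_\ell)$. Let $T$ be the matrix with $r\times r$ blocks $T_{ts}=\mathbf 1_{s<t}\,N^{-1}\bo U_t^\tr\bo V_s$.

\begin{lemma}\label{Lem:Block}
We have
\[
A_\ell^+\cdots A_1^+=\bo D(I+N^{-1}\bo V\Gamma^+\bo U^\tr),\qquad
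A_\ell^-\cdots A_1^-=\bo D^{-1}(I+N^{-1}\bo U\Gamma^-\bo V^\tr),
\]
where $\Gamma^+=(I-T)^{-1}$. The matrices $\Gamma^\pm$ and their inverses are bounded by a constant depending on $\ell$ but not on $N$.
\end{lemma}

\begin{proof}
Let $\xi(t)=A_t^+\xi(t-1)$ and $z_t=U_t^\tr\xi(t-1)$. By induction,
\begin{equation}\label{Eq:Duhamel}
\xi(t)=D_t\cdots D_1\Bigl(\xi(0)+N^{-1}\sum_{s\le t}\bo V_sz_s\Bigr),\qquad\text{so}\qquad z=\bo U^\tr\xi(0)+Tz .
\end{equation}
This gives the first formula, and $T$ is bounded and nilpotent. The second product is the inverse transpose of the first. So the second formula holds with $-(\Gamma^-)^{-1}=I-T^\tr+N^{-1}\bo V^\tr\bo U$. This matrix is bounded and block triangular, and its diagonal blocks have bounded inverses by \eqref{Eq:Small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Top}]
By Theorem~\ref{Thm:Main} it suffices to show that $\limsup\lambda_1^{(N)}\le\lambda$ for every $\lambda>\log d$. Use the norms $\|\cdot\|_t$ with $\sigma=+1$ and $\beta=1$, so that $\E\overline W(t)\le C$. In this proof $C$ does not depend on $\ell$. By \eqref{Eq:Weighted},
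\[
|\bo U_s^\tr\xi|\le Cc_1\cdots c_{s-1}\|\xi\|_0,\qquad
\|N^{-1}\bo D\bo V_tz\|_\ell\le Cc_{t+1}\cdots c_\ell\,\overline W(t)|z| .
\]
Since $c_t\ge e^\lambda$, Lemma~\ref{Lem:Block} bounds the norm of $A_\ell^+\cdots A_1^+$ from $\|\cdot\|_0$ to $\|\cdot\|_\ell$ by
\begin{equation}\label{Eq:BlockNorm}
c_1\cdots c_\ell\Bigl(1+C\sum_{t\le\ell}\overline W(t)\Bigr)\Bigl(1+\sum_{s\le t\le\ell}\|\Gamma^+_{ts}\|e^{-\lambda(t-s)}\Bigr).
\end{equation}
For $s<t$,
\[
T_{ts}=\frac1N\sum_iu(X_i(t))\,a_i(s+1)\cdots a_i(t-1)\,v'(X_i(s))^\tr .
\]
By Assumption~\ref{Ass:Chaos}, the distance from $X_i(s)$ to $G^{t-s}(X_i(t))$ tends to zero in probability, uniformly in $i$, and the empirical measure of $X(t)$ tends to $\nu$. Hence $T_{ts}\to\Xi_{t-s}$ in probability.

It follows that $\Gamma^+_{ts}\to\Gamma_{t-s}$ in probability, where $\sum_n\Gamma_nz^n=(I-\sum_n\Xi_nz^n)^{-1}$. By \eqref{Eq:Stab}, $\sum_n\|\Gamma_n\|e^{-\lambda n}<\infty$. By the ergodic theorem, $\ell\lambda_1^{(N)}$ is at most the expected logarithm of \eqref{Eq:BlockNorm}. Jensen's inequality and bounded convergence give
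\[
\limsup_{N\to\infty}\lambda_1^{(N)}\le\lambda+\frac2\ell\log(1+C\ell).
\]
Now let $\ell\to\infty$.
\end{proof}

\section{Proof of the lower bound}\label{Sec:Lower}

We prove Proposition~\ref{Prop:Lower}. In each block of time we mark some units that are about to expand atypically fast. On these units we define a linear map that reads off what the mean field injects during the block. We include this map in the norm, with a large weight, until the expansion has taken place. Each block then gains a large factor in almost $r\ell$ directions.

\subsection{Parameters}
The exponents are bounded, so changing $k$ by $k'$ changes $\Lambda_k^\sigma$ by at most $C|k'|$. We may therefore assume that $cJ(q)<1$. Choose $c_0$ so large that $e^{c_0}a_j(t)^\sigma\ge1$ always, and that $\alpha:=c_0+\sigma\chi_q$ satisfies $c(\alpha-3)>1$. Fix $\ell>2\ell_0$, and $\eta\in(0,1)$ with $\eta':=1-c(J(q)+5\eta)>0$. Constants in this section may depend on these choices. Put
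\[
B=\lfloor c\,\ell^{-1}\log N\rfloor,\quad n=\ell B,\quad M=\lceil\sqrt{\log N}\rceil,\quad k=rn+M,\quad R=e^{n(\alpha-3\eta)} .
\]
Note that $R/N$ is at least a positive power of $N$.

Block $b$ consists of the times $(b-1)\ell<t\le b\ell$. Let $\bo A^b$ be the product of the matrices $e^{c_0}A_t^\sigma$ over this block. By Lemma~\ref{Lem:Block}, for $\sigma=+1$,
\begin{equation}\label{Eq:Ab}
\bo A^b=\bo D^b\bigl(I+N^{-1}\bo V^b\Gamma^b(\bo U^b)^\tr\bigr).
\end{equation}
Here superscripts label blocks, and $\bo D^b$ is diagonal with entries $\prod_te^{c_0}a_j(t)^\sigma\ge1$. For $\sigma=-1$ the same holds with $\bo U$ and $\bo V$ exchanged. We only use properties common to both, so we keep the notation \eqref{Eq:Ab}.

\subsection{Marking the exceptional units}
For $b\ge1$ and $j\equiv b\pmod B$, let $w$ be the word of unit $j$ in the window $b\ell<t\le b\ell+n$, and put $S_{j,b}=nc_0-\sigma\log|I_w|$. Let $L=3/(c\eta)$. Given $\omega$, mark the pairs $(j,b)$ independently, with probabilities
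\[
\pi\bigl(L(S_{j,b}-n(\alpha-\eta))\bigr),\qquad\pi(x)=\frac1{1+e^{-x}} .
\]
Let $\mc C_b$ be the set of $j$ for which $(j,b)$ is marked. The marks are random so that they cannot reveal any individual symbol.

\begin{lemma}\label{Lem:Marks}
\emph{(a)} There is $p>0$, independent of $N$, with the following property. Given all marks and all other symbols, the word of any unit in any block takes each value in $\mc A^\ell$ with probability at least $p$.

\emph{(b)} With probability $1-o(1)$, uniformly in $b$, we have $|\mc C_b|\ge\log^2N$ and $(\bo D^{b+B}\cdots\bo D^{b+1})_{jj}\ge R$ for all $j\in\mc C_b$.
\end{lemma}

\begin{proof}
(a) Without the marks this is \eqref{Eq:GB}, since $\mc E_\ell$ is bounded. The windows of a given unit are disjoint, so the word in question affects at most one mark. By bounded distortion it changes $S_{j,b}$ by at most $C$. Both $\log\pi$ and $\log(1-\pi)$ are $1$-Lipschitz, so Bayes' formula gives the claim.

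(b) Let $\mc H$ be the event that $\mc E_n$, shifted to the window, is at most $\eta n$. By Markov's inequality, $\PP(\mc H)=1-o(1)$. The probability that some $j\in\mc C_b$ has $S_{j,b}<n(\alpha-2\eta)$ is at most $Ne^{-L\eta n}=o(1)$. Together with \eqref{Eq:GA}, this proves the second assertion.

By the ergodic theorem, the intervals $I_w$, $w\in\mc A^n$, with $\bigl|\log|I_w|+n\chi_q\bigr|\le\eta n$ have total $\nu_q$-measure $1-o(1)$. By \eqref{Eq:Gibbsq}, their total length is at least $2e^{-n(J(q)+4\eta)}$ for large $n$. Each such word is marked with probability at least $1/2$. Thus, by \eqref{Eq:GB}, the conditional probability that $j\in\mc C_b$, given $\mc C_b\setminus\{j\}$ and all symbols outside this window of unit $j$, is at least $N^{\eta'-1}$ on $\mc H$. Summing over $j\equiv b$, we find for $m<\log^2N$ that
\[
m+1\ge\sum_j\PP\bigl(j\in\mc C_b,\ |\mc C_b\setminus\{j\}|=m\bigr)
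\ge N^{\eta'-1}\Bigl(\frac NB-1-m\Bigr)\PP\bigl(|\mc C_b|=m,\ \mc H\bigr).
\]
Hence $\PP(|\mc C_b|<\log^2N,\ \mc H)\le CN^{-\eta'}\log^5N$.
\end{proof}

\subsection{Anti-concentration}
Let $\mc G_b$ be the $\sigma$-algebra generated by all marks and by the symbols up to time $b\ell$. For a given block $b$, write $x_i=X_i((b-1)\ell)$, which is $\mc G_{b-1}$-measurable. Let $w^i\in\mc A^\ell$ be the word of unit $i$ in the block, and let $\Theta\in\R^{r\ell}$ list the values of $\theta(X(t))$ in the block.

By \eqref{Eq:Code}, row $i$ of $\bo U^b$ is a function $\bo u^N(x_i,w^i,\Theta)$ which is Lipschitz in $\Theta$, uniformly in all the variables and in $N$. As $N\to\infty$ and $\Theta\to(\theta_*,\dots,\theta_*)$, it converges uniformly to $\bo u(x_i,w^i)$, where $\bo u=(\bo u_1,\dots,\bo u_\ell)$. The same holds for $\bo V^b$ and $\bo v$.

Let $Z=\{z\in(\R^r)^\ell:z_1=\dots=z_{\ell_0}=0\}$. For $0\ne z\in Z$, apply Assumption~\ref{Ass:ND}(b) to the $\ell_0$ steps ending at the last nonzero $z_t$. It shows that $w\mapsto z\cdot\bo u(x,w)$ and $w\mapsto z\cdot\bo v(x,w)$ are not constant. By compactness there is $\delta>0$ such that their oscillations are at least $12\delta$ for all $x$ and all unit vectors $z\in Z$.

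Let $\mc T_b$ be the event that, for every $i$, the $i$-th rows of $\bo U^b$ and $\bo V^b$ are within $\delta$ of $\bo u(x_i,w^i)$ and $\bo v(x_i,w^i)$. By Assumption~\ref{Ass:Chaos}, $\PP(\mc T_b)=1-o(1)$.

\begin{lemma}\label{Lem:Net}
Let $S$ be a $\mc G_{b-1}$-measurable set of units. Condition on $\mc G_{b-1}$ and on the words $w^i$, $i\notin S$, and let $Y\subset\R^S$ be a subspace determined by these data. The conditional probability that
\[
\max_{i\in S}|y_i+z\cdot\bo u(x_i,w^i)|\le3\delta\quad\text{for some $y\in Y$ and some unit vector $z\in Z$}
\]
is at most $C^{\dim Y+1}(1-p)^{|S|}$. The same holds for $\bo v$.
\end{lemma}

\begin{proof}
Any such $y$ has $|y|_\infty\le C$. At the cost of replacing $3\delta$ by $5\delta$, we may therefore restrict $(y,z)$ to a net of cardinality $C^{\dim Y+1}$, using the supremum norm on $Y$. For a fixed point of the net and each $i$, at least one word violates the inequality, because the oscillation is at least $12\delta$. Expose the words one at a time and apply Lemma~\ref{Lem:Marks}(a).
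\end{proof}

\subsection{The moving norm}
Fix a $k$-plane $E\subset\R^N$. For $\xi\in E$ put $\xi^b=\bo A^b\cdots\bo A^1\xi$ and $\psi_b\xi=\Gamma^b(\bo U^b)^\tr\xi^{b-1}$. Then \eqref{Eq:Ab} reads
\begin{equation}\label{Eq:Step}
(\bo D^b)^{-1}\xi^b=\xi^{b-1}+N^{-1}\bo V^b\psi_b\xi .
\end{equation}
Let $\mc I_b$ be the event that
\[
\max_{j\in\mc C_b}\bigl|(\xi^{b-1}+\bo V^bz)_j\bigr|\ge\delta|z|\qquad\text{for all $\xi\in E$ and $z\in Z$}.
\]
On $\mc I_b$, the Hahn--Banach theorem, applied to each component, gives a linear map $\phi_b:\R^N\to\R^{r\ell}$ that depends only on the coordinates in $\mc C_b$ and satisfies
\begin{equation}\label{Eq:Decoder}
\|\phi_b\|_{\infty\to\infty}\le1,\qquad\phi_b(\xi^{b-1}+\bo V^bz)=\delta z\quad(\xi\in E,\ z\in Z).
\end{equation}
We choose the one of least Hilbert--Schmidt norm, which is $\mc G_b$-measurable. Off $\mc I_b$, and for $b\le0$, put $\phi_b=0$. For $b'\le b$ define
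\[
\Phi_{b',b}\,\xi=R\,\phi_{b'}\bigl((\bo D^b\cdots\bo D^{b'})^{-1}\xi^b\bigr),
\]
\[
K_b=\bigl\{\xi\in E:\ |\xi^b|_\infty\le1,\ \ |\Phi_{b',b}\,\xi|_\infty\le1\text{ for }b-B<b'\le b\bigr\}.
\]
Since the entries of each $\bo D^b$ are at least one,
\begin{equation}\label{Eq:Sandwich}
\{\xi\in E:|\xi^b|_\infty\le R^{-1}\}\subset K_b\subset\{\xi\in E:|\xi^b|_\infty\le1\}.
\end{equation}
Finally, let $\mc O_b$ be the event that
\[
\max_{\xi\in K_{b-1}}z\cdot(\bo U^b)^\tr\xi^{b-1}\ge\delta|z|\qquad\text{for all $z\in Z$}.
\]

\begin{lemma}\label{Lem:Good}
We have $\PP(\mc I_b\cap\mc O_b)=1-o(1)$, uniformly in $b\ge1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem:Net} to $\bo v$, with $S=\mc C_b$ and $Y=\{\xi^{b-1}|_S:\xi\in E\}$. On $\{|\mc C_b|\ge\log^2N\}$, the conditional probability of $\mc T_b\setminus\mc I_b$ is at most $C^{k+1}(1-p)^{\log^2N}=o(1)$. By Lemma~\ref{Lem:Marks}(b), $\PP(\mc I_b)=1-o(1)$.

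The body $K_{b-1}$ involves $B$ maps $\Phi_{b',b-1}$, each of rank at most $r\ell$. Their common kernel is $\mc G_{b-1}$-measurable and has dimension at least $k-r\ell B=M$. Choose an $M$-dimensional subspace of this kernel and consider its image under $\xi\mapsto\xi^{b-1}$. Let $S$ be a set of $M$ coordinates on which a basis of the image has a minor of largest modulus. By Cramer's rule the image has a basis $(y^i)_{i\in S}$ with $|y^i|_\infty=1$ and $y^i_j=\mathbf 1_{i=j}$ for $j\in S$. Each $y^i$ is the image of a point of $K_{b-1}$, and
\begin{equation}\label{Eq:Output}
z\cdot(\bo U^b)^\tr y^i=z\cdot\bo u^N(x_i,w^i,\Theta)+z\cdot\zeta^i(\Theta),\qquad
\zeta^i(\Theta):=\sum_{j\notin S}y^i_j\,\bo u^N(x_j,w^j,\Theta).
\end{equation}

Condition on $\mc G_{b-1}$ and on the words $w^j$, $j\notin S$. This fixes the functions $\zeta^i$, which are $CN$-Lipschitz. By \eqref{Eq:Influence} below, changing one symbol changes $\Theta$ by $O(1/N)$. So, as the words in $S$ vary, $\Theta$ ranges over a set of diameter at most $CM/N$. This set has a subset of at most $(CM)^{r\ell}$ points $\Theta'$, one of which always satisfies $\max_i|\zeta^i(\Theta)-\zeta^i(\Theta')|\le\delta$.

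On $\mc T_b\setminus\mc O_b$ there is a unit vector $z\in Z$ for which \eqref{Eq:Output} has modulus at most $\delta$ for all $i\in S$. The event of Lemma~\ref{Lem:Net} then occurs for one of the subspaces $Y=\{(z'\cdot\zeta^i(\Theta'))_{i\in S}:z'\in Z\}$. These have dimension at most $r\ell$, so
\[
\PP(\mc T_b\setminus\mc O_b)\le(CM)^{r\ell}C^{r\ell+1}(1-p)^M=o(1).\qedhere
\]
\end{proof}

\subsection{Growth of volume}
\begin{proof}[Proof of Proposition~\ref{Prop:Lower}]
Let $K_b^+=K_b\cap\{|\Phi_{b-B,b}\,\xi|_\infty\le1\}$. If $\psi_b\xi=0$, then \eqref{Eq:Step} gives $|\xi^{b-1}|_\infty\le|\xi^b|_\infty$ and $\Phi_{b',b}\,\xi=\Phi_{b',b-1}\,\xi$ for $b'<b$. Also, $(\bo A^b)^{-1}$ is bounded on $\ell^\infty$. Using \eqref{Eq:Sandwich}, we obtain
\begin{equation}\label{Eq:Incl}
K_b^+\cap\ker\psi_b\subset K_{b-1},\qquad K_b\subset CR\,K_{b-1}.
\end{equation}
Lemma~\ref{Lem:Vol}, with $E'=\ker\psi_b\cap\ker\Phi_{b-B,b}$, shows that in every block
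\begin{equation}\label{Eq:Bad}
|K_b|/|K_{b-1}|\le(CkR)^{2r\ell}.
\end{equation}

Call block $b$ \emph{good} if $\mc I_b\cap\mc O_b$ occurs and $K_b^+=K_b$. The last equality is trivial for $b\le B$. For $b>B$ it holds on the event of Lemma~\ref{Lem:Marks}(b) for $b-B$, because then $|\Phi_{b-B,b}\,\xi|_\infty\le|\xi^b|_\infty$. So a block is good with probability $1-o(1)$, uniformly in $b$.

Consider a good block. By $\mc O_b$ and convexity, the orthogonal projection onto $Z$ of $\{(\bo U^b)^\tr\xi^{b-1}:\xi\in K_{b-1}\}$ contains the ball of radius $\delta$. Choosing preimages of an orthonormal basis, we get a linear map $\iota:Z\to E$ such that $\iota z\in C|z|K_{b-1}$ and $(\bo U^b)^\tr(\iota z)^{b-1}$ projects to $z$. Since $(\Gamma^b)^{-1}$ is bounded, $|\psi_b\iota z|\ge|z|/C$. Put
\[
Z_0=Z\cap\psi_b\iota(Z),\qquad E_0=\psi_b^{-1}(Z_0).
\]
Both $Z$ and $\psi_b\iota(Z)$ have codimension $r\ell_0$ in $\R^{r\ell}$. Hence $\dim Z_0\ge r(\ell-2\ell_0)$, and $E_0$ has codimension at most $2r\ell_0$ in $E$.

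By construction, $\psi_b(K_{b-1}\cap E_0)$ contains the ball of radius $1/C$ in $Z_0$. On the other hand, \eqref{Eq:Step} and \eqref{Eq:Decoder} give $\Phi_{b,b}\,\xi=(\delta R/N)\psi_b\xi$ for $\xi\in E_0$. So $\psi_b(K_b\cap E_0)$ lies in the ball of radius $CN/R$ in $Z_0$.

Apply Lemma~\ref{Lem:Vol} first to $\psi_b$ on $E_0$, and then to the subspace $E_0\subset E$. By \eqref{Eq:Incl}, and since $CkN/R\le1$,
\begin{equation}\label{Eq:GoodVol}
\frac{|K_b|}{|K_{b-1}|}\le(CkR)^{2r\ell_0}\Bigl(\frac{CkN}R\Bigr)^{r(\ell-2\ell_0)} .
\end{equation}

We have $\log k=o(\log N)$ and $\log R=O(\log N)$. So \eqref{Eq:Bad} and \eqref{Eq:GoodVol} give, uniformly in $b$,
\[
\E\log\frac{|K_{b-1}|}{|K_b|}\ge r(\ell-2\ell_0)\log\frac RN-2r\ell_0\log R-o(\log N).
\]
By \eqref{Eq:Sandwich}, $1/|K_b|$ is at most $\|\wedge^k(\bo A^b\cdots\bo A^1)\|$ times a factor independent of $b$. Summing over $b$ and using \eqref{Eq:Lambda}, we see that the right-hand side above is a lower bound for $\ell(\Lambda_k^\sigma+kc_0)$. Since $k\sim rc\log N$ and $\log R\sim c(\alpha-3\eta)\log N$,
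\[
\liminf_{N\to\infty}\frac{\Lambda^\sigma_{\lfloor rc\log N\rfloor}}{r\log N}\ge c(\alpha-3\eta)-1-cc_0-\frac{4\ell_0c\alpha}\ell .
\]
Let $\ell\to\infty$ and $\eta\to0$, and recall that $\alpha-c_0=\sigma\chi_q$.
\end{proof}

\appendix

\section{The conditional law of one unit}\label{App:Gibbs}

Changing a symbol of one unit moves each of the others by $O(1/N)$. This could change $g$ by a quantity of order one. The point of the proof of Proposition~\ref{Prop:Gibbs} is that this contribution cancels in the limit.

We let the entries of $\omega$ range over the interval $[0,d-1]$ and differentiate \eqref{Eq:Code} with respect to $\omega_j(t)$. The derivative $Y(\tau)$ of $X(\tau)$ vanishes for $\tau<t$, and $Y(t+m)$ is the $j$-th column of $A^-_{t+m}\cdots A^-_t$. Write
\[
A^-_{t+m}\cdots A^-_t-D^{-1}_{t+m}\cdots D^{-1}_t=\sum_{s=t}^{t+m}A^-_{t+m}\cdots A^-_{s+1}\,(A^-_s-D_s^{-1})\,D_{s-1}^{-1}\cdots D_t^{-1}.
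\]
The entries of $A_s^--D_s^{-1}$ are $O(1/N)$, so \eqref{Eq:DF} gives
\begin{equation}\label{Eq:Influence}
|Y_i(t+m)|\le C(m+1)\kappa^{-m}\bigl(\mathbf 1_{i=j}+N^{-1}\bigr).
\end{equation}

Let $\gamma_i(\tau)$ be the value of $G_\theta''/G_\theta'$ at $X_i(\tau)$, with $\theta=\theta(X(\tau))$. Define the bounded vectors
\[
Q_i(s)=\frac{u'(X_i(s))}{a_i(s)}-u(X_i(s))\sum_{m\ge0}\frac{\gamma_i(s+m)}{a_i(s)\cdots a_i(s+m)},\qquad
\overline Q(s)=\frac1N\sum_iQ_i(s).
\]

\begin{lemma}\label{Lem:Reaction}
We have $\E|\overline Q(0)|=o(1)$ and
\[
\Bigl|\sum_\tau\frac{\partial}{\partial\omega_j(t)}\bigl[g(X(\tau))-\log a_j(\tau)\bigr]\Bigr|\le C\sum_{m\ge0}(m+1)\kappa^{-m}\bigl(|\overline Q(t+m)|+N^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
We have $g=\sum_i\log a_i+\log\det(I+N^{-1}V^\tr D^{-1}U)$. By \eqref{Eq:Small}, each partial derivative of the last term is $O(1/N)$. By \eqref{Eq:Influence}, this term contributes $O(1/N)$.

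Put $\vartheta(\tau)=\sum_iv'(X_i(\tau))Y_i(\tau)$, so that $|\vartheta(t+m)|\le C(m+1)\kappa^{-m}$. For $i\ne j$, differentiating \eqref{Eq:Code} gives $a_i(\tau)Y_i(\tau)+N^{-1}u(X_i(\tau))\cdot\vartheta(\tau)=Y_i(\tau-1)$. Hence
\[
Y_i(\tau)=-\frac1N\sum_{s=t}^\tau\frac{u(X_i(s))\cdot\vartheta(s)}{a_i(s)\cdots a_i(\tau)},\qquad
\frac{\partial\log a_i(\tau)}{\partial\omega_j(t)}=\gamma_i(\tau)Y_i(\tau)+\frac{u'(X_i(\tau))\cdot\vartheta(\tau)}{Na_i(\tau)} .
\]
Summing over $\tau$ and $i\ne j$ gives $\sum_{s\ge t}\vartheta(s)\cdot N^{-1}\sum_{i\ne j}Q_i(s)$. This proves the inequality.

Put $\varphi_m=u\circ G^m/(G^{m+1})'$. In the $m$-th term of $Q_i(0)$, express everything through the point $X_i(m)$. By Assumption~\ref{Ass:Chaos} and the geometric decay of the terms, $\overline Q(0)$ converges in probability to
\begin{equation}\label{Eq:Cancel}
\nu(u'/G')-\sum_{m\ge0}\nu(\varphi_mG''/G').
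\end{equation}
Now $\varphi_0'=u'/G'-\varphi_0G''/G'$, and $\varphi_m'=\varphi_{m-1}'\circ G-\varphi_mG''/G'$ for $m\ge1$. Since $\nu$ is $G$-invariant, \eqref{Eq:Cancel} telescopes to
\[
\lim_{m\to\infty}\nu(\varphi_m')=-\lim_{m\to\infty}\int\varphi_m\rho'\,dx=0 .
\]
As $\overline Q$ is bounded, $\E|\overline Q(0)|\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Gibbs}]
By \eqref{Eq:Influence}, an arbitrary change of the sequence $\omega_j$ within $[0,d-1]$ moves every $X_i(t)$, $i\ne j$, by $O(1/N)$. By uniform continuity of the second derivatives, it changes every $\overline Q(t)$ by at most a deterministic $\eta_N=o(1)$. We take $\eta_N\ge1/N$. For a large constant $C_2$, put
\[
\widehat\Delta_t=|\theta(X(t))-\theta_*|+|\overline Q(t)|+\eta_N,\qquad
\Delta_t=C_2\sum_{m\ge0}(m+1)\kappa^{-m}\widehat\Delta_{t+m}.
\]
Then $\Delta_t$ is bounded, and $\E\Delta_0=o(1)$ by Assumption~\ref{Ass:Chaos} and Lemma~\ref{Lem:Reaction}. A change of $\omega_j$ alters $\widehat\Delta_t$ by at most a constant factor.

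Let $(y_t)$ be the branch \eqref{Eq:Branch} with $y_0=X_j(0)$ and $w=\omega_j[1,n]$. Then
\[
|X_j(t)-y_t|\le\kappa^{-1}|X_j(t-1)-y_{t-1}|+C\widehat\Delta_t .
\]
By bounded distortion, $\sum_{t\le n}\log G'(y_t)=-\log|I_w|+O(1)$. Therefore
\begin{equation}\label{Eq:Shadow}
\Bigl|\sum_{t=1}^n\log a_j(t)+\log|I_w|\Bigr|\le C+C\sum_{t=1}^n\widehat\Delta_t ,
\end{equation}
which gives \eqref{Eq:GA}.

Next, consider the two configurations obtained from $\omega$ by setting $\omega_j[1,n]$ equal to $w$ and to $w'$, and join them by a segment. Along it, $\sum_{\tau>n}\log a_j(\tau)$ changes by $O(1)$, by \eqref{Eq:Influence}. Integrate Lemma~\ref{Lem:Reaction} along the segment and apply \eqref{Eq:Shadow} at both ends. By \eqref{Eq:DLR},
\[
\Bigl|\log\frac{\PP(w\mid\text{all other symbols})}{\PP(w'\mid\text{all other symbols})}-\log\frac{|I_w|}{|I_{w'}|}\Bigr|\le\mc E_n(\omega),
\]
provided that $C_2$, and then $C_1$, are large enough. The conditional probabilities and the lengths $|I_w|$ both sum to one, so \eqref{Eq:GB} follows.
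\end{proof}

\section{Verification of the assumptions}\label{App:Ass}

\begin{proof}[Proof of Lemma~\ref{Lem:NR}]
We first give a criterion. Suppose that, for some $n\ge1$, the vectors $\bo u_1,\dots,\bo u_{n-1}$ depend only on $y_0$, whereas $z\cdot\bo u_n$ does not, for any $z\ne0$. By compactness of the unit sphere there is $\eta>0$ such that, for each $z\ne0$, the function $w\mapsto z\cdot\bo u_n(y_0,w)$ is non-constant for all $y_0$ in some arc of length $\eta$. Choose $m$ so that every fibre of $G^m$ meets every arc of length $\eta$, and let $\ell_0\ge m+n$. Fix the first $\ell_0-n$ symbols so that $y_{\ell_0-n}$ lies in the arc for $z_{\ell_0}$. As the last $n$ symbols vary, the last term of $\sum_tz_t\cdot\bo u_t$ varies and the others do not. The same criterion applies to $\bo v$.

In case (ii) the criterion holds with $n=1$. For $\bo v$, note that if $z\cdot v'/G'=\varphi\circ G$, then $\varphi$ has mean zero, so $z\cdot v$ is a function of $G$.

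In case (i), let $n$ be the first index for which $\bo u_n$ does not depend only on $y_0$. Suppose that there is none. Then $u\,(G^n)'/G'$ is constant on each fibre of $G^n$, for all $n$. These fibres become dense, so a zero of $u$ would force $u\equiv0$. Hence $u$ has no zeros, and $(G^n)'$ is constant on fibres up to a factor independent of $n$. By bounded distortion $|I_w|\asymp d^{-n}$, so $P$ is affine, contradicting (a). For $\bo v$, observe that $v'$ has a zero, so the same argument would force $v'\equiv0$.

Finally, (ii) says that the vectors $u(y)-u(y')$ with $G(y)=G(y')$ span $\R^r$, and likewise for $v$. This can be checked on finitely many pairs $(y,y')$, which gives openness and density.
\end{proof}

The next lemma is in the spirit of \cite[Theorem~3]{Kel}. We include a proof for maps of the form \eqref{Eq:F}.

\begin{lemma}\label{Lem:Chaos}
Under Assumption~\ref{Ass:Exp}, suppose that $\nu$ is absolutely continuous and that $\mc F^tm\to\nu$ weakly for every probability $m$ with a Lipschitz density. Then Assumption~\ref{Ass:Chaos} holds.
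\end{lemma}

\begin{proof}
The density of $F^n_*\mathrm{Leb}$ at $x$ is the sum of $\exp(-\sum_{t=1}^ng(X(t)))$ over the backward branches with $X(0)=x$. The bound \eqref{Eq:Influence} uses only Assumption~\ref{Ass:Exp}. Together with $|\partial_ig|\le C$, it shows that the logarithm of each term is $C$-Lipschitz in $x_1$. So translation of $x_1$ by $s$ changes $F^n_*\mathrm{Leb}$, and hence $\mu_N$, by a factor at most $e^{C|s|}$.

Let the random measure $m$ be a subsequential limit in law of the empirical measure. By uniqueness, $\mu_N$ is exchangeable. Moving one coordinate does not affect the empirical measure in the limit. Therefore
\[
\E\bigl[m(\varphi(\cdot+s))\,\Upsilon(m)\bigr]\le e^{C|s|}\,\E\bigl[m(\varphi)\,\Upsilon(m)\bigr]
\]
for all continuous $\varphi,\Upsilon\ge0$. Thus, almost surely, $m(\varphi(\cdot+s))\le e^{C|s|}m(\varphi)$ for all $\varphi\ge0$ and all $s$, and $m$ has a Lipschitz density. The law of $m$ is $\mc F$-invariant, because $\mu_N$ is $F$-invariant and $\mc F$ is weakly continuous. Since $\mc F^tm\to\nu$ almost surely, $m=\nu$.
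\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Weak}]
Replace $u$ by $\varepsilon u$. Assumption~\ref{Ass:Exp} holds for small $\varepsilon$. Global stability of the STO at weak coupling is known \cite{Kel,Gal}; we recall the argument.

Let $\mc L_\theta$ be the transfer operator of $f+\varepsilon\theta\cdot u$, for $\theta$ in the convex hull of $v(\T)$. These operators satisfy a uniform Lasota--Yorke inequality, and they are close to the transfer operator of $f$ as maps from $W^{1,1}$ to $L^1$. Hence, for small $\varepsilon$, any product of $n$ of them has norm at most $C\gamma^n$ on functions of mean zero in $W^{1,1}$, with $\gamma<1$.

By Brouwer's theorem, $\mc F$ has a fixed point $\nu$ whose density $\rho$ is bounded in $C^2$ and bounded away from zero, uniformly in $\varepsilon$. Differentiating the transfer operator in the parameter, as in \cite[Lemma~4.2]{ETT}, gives $\|(\mc L_\theta-\mc L_{\theta_*})\rho\|_{W^{1,1}}\le C|\varepsilon|\,|\theta-\theta_*|$. If $p_t$ is the density of $\mc F^tm$ and $\theta_t=\int vp_t$, then
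\[
p_{t+1}-\rho=\mc L_{\theta_t}(p_t-\rho)+(\mc L_{\theta_t}-\mc L_{\theta_*})\rho .
\]
So $\delta_t=\|p_t-\rho\|_{W^{1,1}}$ satisfies $\delta_t\le C\gamma^t\delta_0+C|\varepsilon|\sum_{s<t}\gamma^{t-s}\delta_s$. For small $\varepsilon$ it follows that $\delta_t\to0$, and Lemma~\ref{Lem:Chaos} gives Assumption~\ref{Ass:Chaos}.

As $\varepsilon\to0$ we have $G\to f$ in $C^3$, and periodic orbits persist together with their exponents. Hence Assumption~\ref{Ass:ND} holds for small $\varepsilon\ne0$, by Lemma~\ref{Lem:NR}. Finally, \eqref{Eq:Xi} gives $\|\Xi_n\|\le C|\varepsilon|$, which implies \eqref{Eq:Stab}.
\end{proof}

\begin{thebibliography}{TCGPT}

\bibitem[AT]{AT} M.~Ahmad and M.~Tanzi, \emph{Observable Lyapunov exponents for globally coupled maps in the mean-field limit}, arXiv:2609.27484.

\bibitem[BKZ]{BKZ} J.-B.~Bardet, G.~Keller and R.~Zweim\"uller, \emph{Stochastically stable globally coupled maps with bistable thermodynamic limit}, Comm. Math. Phys. \textbf{292} (2009).

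\bibitem[Bow]{Bow} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[CGT]{CGT} R.~Castorrini, S.~Galatolo and M.~Tanzi, \emph{The differential of self-consistent transfer operators and the local convergence to equilibrium of mean field strongly coupled dynamical systems}, arXiv:2407.09314.

\bibitem[Che]{Che} R.~Cheng, \emph{Propagation of chaos and Gaussian fluctuations for mean-field coupled maps}, arXiv:2608.25772.

\bibitem[CMR]{CMR} F.~Comets, G.~R.~Moreno Flores and A.~F.~Ram\'irez, \emph{Random polymers on the complete graph}, arXiv:1707.01588.

\bibitem[ETT]{ETT} S.~Ekstroem, M.~Tanzi and G.~Tenaglia, \emph{Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos}, arXiv:2209.13571.

\bibitem[Gal]{Gal} S.~Galatolo, \emph{Self-consistent transfer operators: invariant measures, convergence to equilibrium, linear response and control of the statistical properties}, Comm. Math. Phys. \textbf{395} (2022).

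\bibitem[Kan]{Kan} K.~Kaneko, \emph{Globally coupled chaos violates the law of large numbers but not the central-limit theorem}, Phys. Rev. Lett. \textbf{65} (1990).

\bibitem[Kel]{Kel} G.~Keller, \emph{An ergodic theoretic approach to mean field coupled maps}, Fractal Geometry and Stochastics II, Birkh\"auser, 2000.

\bibitem[KS]{KS} K.~Krzy\.zewski and W.~Szlenk, \emph{On invariant measures for expanding differentiable mappings}, Studia Math. \textbf{33} (1969).

\bibitem[KY]{KY} J.~Koiller and L.-S.~Young, \emph{Coupled map networks}, Nonlinearity \textbf{23} (2010).

\bibitem[RS]{RS} C.~A.~Rogers and G.~C.~Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958).

\bibitem[Rue]{Rue} D.~Ruelle, \emph{Thermodynamic formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem[Tan]{Tan} M.~Tanzi, \emph{Mean-field coupled systems and self-consistent transfer operators: a review}, arXiv:2211.11245.

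\bibitem[TCGPT]{TCGPT} K.~A.~Takeuchi, H.~Chat\'e, F.~Ginelli, A.~Politi and A.~Torcini, \emph{Extensive and subextensive chaos in globally coupled dynamical systems}, Phys. Rev. Lett. \textbf{107} (2011), 124101.

\bibitem[VLP]{VLP} D.~Velasco, J.~M.~L\'opez and D.~Paz\'o, \emph{Nonuniversal large-size asymptotics of the Lyapunov exponent in turbulent globally coupled maps}, arXiv:2110.01949.

\end{thebibliography}
\end{document}
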